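\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Qu}[Thm]{Question}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\numberwithin{equation}{section}

\newcommand{\De}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sd}{\mathbin{\triangle}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{An asymptotically sharp linear bound for hole stabilizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Each supersimple $2$-$(n,4,\lambda)$ design determines a permutation group of degree $n-1$, its `hole stabilizer', by a generalisation of Conway's construction of $M_{12}$. We prove that this group is alternating or symmetric whenever $n>8\lambda+5$. The best previous bound was quadratic in $\lambda$, and Gill, Gillespie, Praeger and Semeraro asked for a linear one. We also find the optimal asymptotic constant: for every $c>4$ the same conclusion holds for all but finitely many designs with $n\geq c\lambda$, while for $c=4$ it fails infinitely often.
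\end{abstract}

\maketitle

\section{Introduction}

Conway \cite{Co} obtained the Mathieu group $M_{12}$ by sliding counters around the projective plane $\mathbb{P}_3$ of order $3$; see also \cite{CEM}. Gill, Gillespie, Nixon and Semeraro \cite{GGNS} observed that the same game can be played on any \emph{supersimple $2$-$(n,4,\lambda)$ design} $\De=(\Omega,\B)$. Here $\Omega$ is a set of $n$ points and $\B$ is a set of $4$-subsets, called lines, such that two points lie on exactly $\lambda\geq1$ lines and two lines share at most two points.

For distinct points $x,y$, lying on the lines $\{x,y,x_i,y_i\}$, the \emph{elementary move} is the involution
\[
[x,y]:=(x,y)\prod_{i=1}^{\lambda}(x_i,y_i).
\]
Put $[x,x]:=1$ and $[a_0,\dots,a_k]:=[a_0,a_1]\cdots[a_{k-1},a_k]$. Given $\infty\in\Omega$, the products with $a_0=a_k=\infty$ form a permutation group $\pi_\infty(\De)$ on $\Omega\setminus\{\infty\}$, the \emph{hole stabilizer}. Up to permutation isomorphism it is independent of $\infty$.

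Call $\De$ \emph{full} if $\pi_\infty(\De)$ contains $A_{n-1}$. An elementary move is a product of $\lambda+1$ transpositions, so the hole stabilizer of a full design is $A_{n-1}$ for odd $\lambda$ and $S_{n-1}$ for even $\lambda$. By \cite[Theorem C]{GGNS}, the only designs with $\lambda\leq2$ and $n\geq7$ that are not full are $\mathbb{P}_3$ and a design on ten points. We ask how large a design that is not full can be when $\lambda$ is arbitrary.

\subsection{Main results and structure of the paper}

Our first result is proved in \S\ref{s:A}. It does not use the Classification of Finite Simple Groups (CFSG).

\begin{thma}
Let $\De$ be a supersimple $2$-$(n,4,\lambda)$ design.
\begin{itemize}
\item[(a)] If $k\geq1$ and $n>k(4\lambda+1)$, then $\pi_\infty(\De)$ is $k$-transitive.
\item[(b)] If $n>16\lambda+4$, then $\De$ is full.
\end{itemize}
\end{thma}

In \S\ref{s:B} we use CFSG to halve the constant in (b).

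\begin{thmb}
Let $\De$ be a supersimple $2$-$(n,4,\lambda)$ design with $n>8\lambda+5$. Then
\[
\pi_\infty(\De)\cong\begin{cases}A_{n-1},&\text{if $\lambda$ is odd;}\\ S_{n-1},&\text{if $\lambda$ is even.}\end{cases}
\]
\end{thmb}

Conway's example has $n=13=8\lambda+5$, so Theorem B is sharp for $\lambda=1$. Our main result gives the correct constant for large $\lambda$.

\begin{thmc}
Let $c>4$. All but finitely many supersimple $2$-$(n,4,\lambda)$ designs with $n\geq c\lambda$ are full. Moreover, if $g(\lambda)$ is the least non-negative integer such that every supersimple $2$-$(n,4,\lambda)$ design with $n>g(\lambda)$ is full, then
\[
\limsup_{\lambda\to\infty}\frac{g(\lambda)}{\lambda}=4.
\]
\end{thmc}

In the first assertion both $n$ and $\lambda$ vary. The lower bound in the second comes from known examples: for each $m\geq3$ there is a design with $n=2^{2m}=4\lambda+4$ and hole stabilizer $\mathrm{Sp}_{2m}(2)$ \cite[Theorems A and B]{GGS}.

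The proof of Theorem C has two parts. In \S\ref{s:two} we show, without CFSG, that the hole stabilizer is $2$-transitive. In \S\ref{s:C} we exclude the $2$-transitive groups other than $A_{n-1}$ and $S_{n-1}$. We do not determine the finitely many exceptions; see \S\ref{s:open}.

\subsection{Relation to the literature}

The existence of $g(\lambda)$ was conjectured in \cite{GGNS} and proved by Gill, Gillespie and Semeraro \cite[Theorem E]{GGS}. They showed that $\De$ is full if $n>144\lambda^2+120\lambda+26$ and, using CFSG, if $n>9\lambda^2-12\lambda+5$ and $\De\neq\mathbb{P}_3$. The survey \cite[Question 4.3]{survey} asks whether a linear function suffices. Each of our three theorems answers this question.

The closest earlier work is that of Gill and Ram\'irez \cite{GR}. They proved that $\pi_\infty(\De)$ is primitive for $n>9\lambda-6$. They also proved that, for $n>18\lambda-17$, either $\De$ is full, or $\De=\mathbb{P}_3$, or $\pi_\infty(\De)$ is $A_m$ or $S_m$ acting on $k$-subsets. Because of the last possibility, their bound for fullness remained quadratic. For $\lambda=3$ they showed that $n>21$ suffices, so Theorem B is new for $\lambda\geq4$. Under the hypothesis of Theorem C with $c<9$, even primitivity was not known. A classification under additional hypotheses on the lines is given in \cite{GGPS}.

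The earlier bounds for fullness use the fact that $[\infty,a,b,\infty]$ moves at most $6\lambda+2$ points, which says nothing when $n<6\lambda$. We instead take a structure preserved by $\pi_\infty(\De)$ and compare its copies at different positions of the hole. The idea of carrying a structure along with the hole comes from \cite[\S3]{CEM}, where it is applied to the Golay code.

\section{Background}

\subsection{Block designs and moves}

Throughout, $\De=(\Omega,\B)$ is a supersimple $2$-$(n,4,\lambda)$ design and $G:=\pi_\infty(\De)$. Permutations act on the right. For $x\neq y$, write $\overline{x,y}$ for the set of $2\lambda+2$ points moved by $[x,y]$, and $N(x,y)$ for the set of
\[
f:=n-2\lambda-2
\]
points that it fixes. Put $N(x,x):=\emptyset$. Then $a\in N(x,y)$ exactly when $a,x,y$ are distinct and lie on no common line. This condition is symmetric in $a,x,y$, a fact that we use without comment.

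\begin{Lem}\label{l:unique}
Given $y,a,b\in\Omega$ with $a\neq b$, there is at most one $x\in\Omega$ with $a^{[x,y]}=b$.
\end{Lem}

\begin{proof}
If $y$ is one of $a,b$, then $x$ is the other. If not, then $\{x,y,a,b\}$ is a line, and three points lie on at most one line.
\end{proof}

Let $\R$ be a $G$-invariant structure on $\Omega\setminus\{\infty\}$, such as a set of tuples or a space of functions. Then $\R_x:=\R^{[\infty,x]}$ is a structure on $\Omega\setminus\{x\}$. Since $[\infty,x,y,\infty]\in G$, we have
\begin{equation}\label{e:transport}
\R_x^{[x,y]}=\R_y\qquad\text{for all }x,y\in\Omega.
\end{equation}

The next result is needed only for Theorem B.

\begin{Thm}[{\cite[Theorem D]{GGS}}]\label{t:GGS}
Suppose that $[\infty,a,b,\infty]=1$ whenever $\infty,a,b$ lie on a line. Then $\De$ is full, or $\De=\mathbb{P}_3$, or $\De$ is a Boolean quadruple system (in which case $n=2\lambda+2$).
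\end{Thm}

\subsection{Permutation groups}

We need a classical bound, which does not depend on CFSG.

\begin{Thm}[Bochert \cite{Bo}; see also \cite{Sch}]\label{t:bochert}
In a $4$-transitive group of degree $d$ that does not contain $A_d$, every non-identity element moves at least $(d-3)/2$ points.
\end{Thm}

Call a permutation group \emph{geometric} if it is induced by a group of semilinear maps of an $\F_q$-space $V$ on a set $X$ of points of the projective space of $V$, in one of the following ways.
\begin{itemize}
\item \emph{Affine:} $q$ is prime and $X$ is the complement of a hyperplane.
\item \emph{Projective:} $\dim V\geq3$ and $X$ consists of all points.
\item \emph{Symplectic:} the group is $\mathrm{Sp}_{2m}(2)$ with $m\geq3$, preserving a form $\varphi$ on $\F_2^{2m}$. Here $q=2$, $V$ is the $(2m+1)$-dimensional space of quadratic forms polarising to $0$ or $\varphi$, and $X$ consists of the $2^{m-1}(2^m\pm1)$ forms of a given type that polarise to $\varphi$.
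\end{itemize}

\begin{Thm}\label{t:list}
Let $H$ be a $2$-transitive group of degree $d\geq21$ that does not contain $A_d$. Then either $H$ is geometric, or every non-identity element of $H$ fixes at most $3\sqrt d$ points.
\end{Thm}

\begin{proof}
We use the list of $2$-transitive groups, which depends on CFSG; see \cite[\S7.7]{DM}. The groups on it that are not geometric are of two kinds. The first kind have socle $\mathrm{PSL}_2(q)$, $\mathrm{Sz}(q)$, $\mathrm{PSU}_3(q)$ or ${}^2G_2(q)'$, with $d=q+1$, $q^2+1$, $q^3+1$, $q^3+1$ respectively. In these well-known actions a non-identity element fixes at most $\sqrt q+1$ points in the first case and at most $q+1$ points in the others. The second kind have socle $M_{22}$, $M_{23}$, $M_{24}$, $HS$ or $Co_3$, with $d=22,23,24,176,276$. Here a non-identity element fixes at most $8,7,8,16,36$ points respectively \cite{atlas}.
\end{proof}

\begin{Lem}\label{l:geom}
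Let $H$ be a geometric group of degree $d=|X|\geq21$. The following hold:
\begin{itemize}
\item[(a)] $|V|\leq5(q-1)d$;
\item[(b)] a hyperplane of $V$ contains at most $d/2+\sqrt d$ points of $X$;
\item[(c)] if $q\geq4$, then a non-identity element of $H$ fixes at most $\min\{d/4+2,\,2d/q\}$ points;
\item[(d)] if $q\leq3$, then $H$ preserves a non-empty set of $4$-tuples of distinct points, no two of which agree in exactly three positions.
\end{itemize}
\end{Lem}

\begin{proof}
Part (a) is immediate, and so is (b) in the affine and projective cases. In the symplectic case fix a form $\theta$ polarising to $\varphi$. Then $X$ consists of the forms $\theta+\varphi(\cdot,v)$ for which $\theta(v)$ has a prescribed value. A hyperplane either misses $X$ or meets it where some non-zero linear function $\xi(v)$ takes a given value. Since $\sum_v(-1)^{\theta(v)+\xi(v)}=\pm2^m$, it then contains $d/2\pm2^{m-2}$ points of $X$. This gives (b).

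For (c), a non-identity affine map fixes at most $d/q$ points. In the projective case we use a standard count (compare \cite{CS}). Let $h\in H$ move the point $a$. A projective line through $a$ with two fixed points is $h$-invariant, so it contains $a^h$. Hence one of the $(d-1)/q$ lines through $a$ has at most $q-1$ fixed points, and the others have at most one each. So $h$ fixes at most $d/q+q-2$ points, and (c) follows since $d>q^2\geq4q$.

For (d) with $q=2$, take the $4$-tuples of distinct points of $X$ with sum zero. These exist because $\binom d2>|V|$, so that two different pairs have the same sum. For $q=3$, take the orderings of projective lines in the projective case. In the affine case take the $4$-tuples of distinct points with $a_1+a_2=a_3+a_4$.
\end{proof}

\section{Multiple transitivity}\label{s:A}

We show that, when $n$ is large, an orbit of $G$ on $k$-tuples does not depend on the position of the hole.

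\begin{proof}[Proof of Theorem A]
For (a), let $\R$ be an orbit of $G$ on $k$-tuples of distinct points, and let $A=(a_1,\dots,a_k)$ be any $k$-tuple of distinct points of $\Omega$. Form a graph on the other $n-k$ points by joining $x$ and $y$ when $[x,y]$ fixes every $a_i$. If $y\neq x$ is not joined to $x$, then $y\in\overline{x,a_i}\setminus\{x,a_i\}$ for some $i$. So each component has at least $n-k-2k\lambda>(n-k)/2$ vertices, and the graph is connected. By \eqref{e:transport}, $A$ therefore lies in $\R_x$ either for all $x$ outside $A$ or for none. In the first case call $A$ \emph{good}.

Suppose that $A$ is good, and that $A'$ is obtained by replacing $a_i$ with a point $a_i'$ outside $A$. Choose $x$ outside $A$ and $A'$ with $x\in N(a_i,a_j)\cap N(a_i',a_j)$ for all $j\neq i$. This is possible, since at most $k+1+4(k-1)\lambda<n$ points are excluded. Let $A''$ be obtained from $A$ by replacing $a_i$ with $x$. Then $A''=A^{[x,a_i]}\in\R_{a_i}$, so $A''$ is good. Thus $A''\in\R_{a_i'}$, and $A'=(A'')^{[a_i',x]}\in\R_x$ is good as well.

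Any two $k$-tuples are linked by a sequence of such replacements, so all are good. Hence $\R$ contains every $k$-tuple of distinct points of $\Omega\setminus\{\infty\}$.

For (b), part (a) shows that $G$ is $4$-transitive. If $b\in N(\infty,a)$, then $[\infty,a,b,\infty]$ maps $a$ to $b$ and moves at most $6\lambda+2<(n-4)/2$ points. Now apply Theorem \ref{t:bochert}.
\end{proof}

\section{Proof of Theorem B}\label{s:B}

The following lemma deals with the geometric groups over $\F_2$ and $\F_3$.

\begin{Lem}\label{l:quad}
Suppose that $G$ preserves a non-empty set $\R$ of $4$-tuples of distinct points, no two of which agree in exactly three positions. Then $n\leq8\lambda+5$.
\end{Lem}

\begin{proof}
Fix $A=(a_1,\dots,a_4)\in\R$. Divide the other $n-4$ points of $\Omega$ into $S:=\{x\mid A\in\R_x\}$ and its complement $T$. Put $s:=|S|$, and note that $s\geq1$ since $\infty\in S$.

Fix $i$. If $x\in S$ and $[x,a_i]$ fixes the other three entries of $A$, then replacing $a_i$ with $x$ gives a member of $\R_{a_i}$. This happens for at most one $x$. For every other $x\in S$ there is $j\neq i$ with $a_j\in\overline{x,a_i}$. For such $x$ we have $x\in\overline{a_i,a_j}$ and $|T\cap\overline{x,a_i}|\leq2\lambda-1$. In particular $s\leq6\lambda+1$, so we may assume that $T\neq\emptyset$. Writing $m(x,y)$ for the number of entries of $A$ moved by $[x,y]$, we also obtain
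\begin{equation}\label{e:upper}
\sum_{x\in S,\,y\in T}m(x,y)=\sum_{i=1}^4\sum_{x\in S}|T\cap\overline{x,a_i}|\leq(8\lambda-4)s+4.
\end{equation}

Now fix $y\in T$. By \eqref{e:transport}, $m(x,y)\geq1$ for all $x\in S$. If $a_i$ is the only entry moved by $[x,y]$, then $A^{[x,y]}$ is the unique member of $\R_y$ that agrees with $A$ outside position $i$. So $y$ and $i$ determine $a_i^{[x,y]}$, and by Lemma \ref{l:unique} they determine $x$. Hence $m(x,y)=1$ for at most four $x\in S$, and
\begin{equation}\label{e:lower}
\max\{s,2s-4\}\leq\sum_{x\in S}m(x,y)=\sum_{i=1}^4|S\cap\overline{y,a_i}|\leq8\lambda.
\end{equation}
Thus $s\leq4\lambda+2$. If $s\leq4$, then \eqref{e:upper} and \eqref{e:lower} give
\[
n-4=s+|T|\leq s+8\lambda-4+4/s\leq8\lambda+1.
\]
If $4\leq s\leq4\lambda+2$, they give
\[
n-4\leq s+4\lambda-2+\frac{8\lambda-2}{s-2}.
\]
The right side is convex in $s$. It equals $8\lambda+1$ at $s=4$ and is less than $8\lambda+2$ at $s=4\lambda+2$. In both cases $n\leq8\lambda+5$.
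\end{proof}

\begin{proof}[Proof of Theorem B]
Suppose that $d:=n-1\geq8\lambda+5$ and that $\De$ is not full. By Theorem \ref{t:GGS} there is a line $\{\infty,a,b,c\}$ such that $h:=[\infty,a,b,\infty]\neq1$. The element $h$ fixes this line pointwise, and each of its three factors moves $2\lambda-2$ other points. So $h$ moves at most $6\lambda-6$ points. It follows that $\lambda\geq2$, that $d\geq21$, and that the number of points of $\Omega\setminus\{\infty\}$ fixed by $h$ is at least
\[
d-6\lambda+6>d/4+9\geq3\sqrt d.
\]
By Theorem A, $G$ is $2$-transitive, so it is geometric by Theorem \ref{t:list}. Lemma \ref{l:geom}(c) gives $q\leq3$. Now Lemma \ref{l:geom}(d) contradicts Lemma \ref{l:quad}.
\end{proof}

\section{Double transitivity}\label{s:two}

In this section and the next we fix $0<\epsilon<1/2$ and assume that
\begin{equation}\label{e:hyp}
f\geq(\tfrac12+\epsilon)n.
\end{equation}
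Thus any two sets $N(x,y)$ and $N(x',y')$, with $x\neq y$ and $x'\neq y'$, share at least $2\epsilon n$ points. Also $n>4\lambda+1$, so $G$ is transitive by Theorem A. Our aim here is the following.

\begin{Thm}\label{t:two}
If \eqref{e:hyp} holds and $n$ is sufficiently large in terms of $\epsilon$, then $G$ is $2$-transitive.
\end{Thm}

Let $W^0$ be the space of real functions on $\Omega$ that vanish at $\infty$ and have sum zero. It has dimension $n-2$. The next two lemmas exclude invariant subspaces of large and of small dimension respectively. For a real matrix $M$, we write $\|M\|^2$ for the sum of the squares of its entries.

\begin{Lem}\label{l:dim}
If $W\leq W^0$ is $G$-invariant and has dimension $m\leq(n-2)/2$, then $m\leq72\epsilon^{-3}$.
\end{Lem}

\begin{proof}
Let $E_x$ be the matrix of the orthogonal projection of $\mathbb{R}^\Omega$ onto $W_x$, and let $P_{xy}$ be the permutation matrix of $[x,y]$. By \eqref{e:transport}, $E_y=P_{xy}E_xP_{xy}$. Put
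\[
F:=\frac1n\sum_xE_x,\qquad D_x:=E_x-F,\qquad\sigma^2:=\frac1n\sum_x\|D_x\|^2=m-\|F\|^2,
\]
with $\sigma\geq0$. Each $D_x$ is symmetric with eigenvalues in $[-1,1]$, so $\|D_x^2\|\leq\|D_x\|$.

We first bound $\sigma$. Fix $x,y$, let $Q$ be the orthogonal projection $(I-P_{xy})/2$, and let $Z:=D_x-D_y=E_x-E_y$. Then $P_{xy}ZP_{xy}=-Z$, so $QZQ=(I-Q)Z(I-Q)=0$. Since $Z$ is symmetric,
\[
\|Z\|^2=2\|QZ\|^2\leq4\|QD_x\|^2+4\|QD_y\|^2=4\tr(QD_x^2)+4\tr(QD_y^2).
\]
Sum this over all $x,y$. As $\sum_xD_x=0$, we obtain
\[
2n^2\sigma^2\leq4\sum_x\tr(L_xD_x^2),\qquad\text{where }L_x:=\sum_y(I-P_{xy}).
\]
By Lemma \ref{l:unique}, the off-diagonal entries of $L_x$ are $0$ or $-1$. Its diagonal entries are $2\lambda+1$, except that the entry at $x$ is $n-1$. Hence $L_x=(2\lambda+1)I+C_x$ with $\|C_x\|\leq2n$. By the Cauchy--Schwarz inequality and \eqref{e:hyp},
\[
2n^2\sigma^2\leq4(2\lambda+1)n\sigma^2+8n\sum_x\|D_x\|\leq(2-4\epsilon)n^2\sigma^2+8n^2\sigma.
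\]
Therefore $\sigma\leq2/\epsilon$.

Next we bound $\|F\|$. If $x\in N(a,b)$, then $[x,b]$ fixes $a$, so $E_x(a,b)=E_b(a,x)$. Thus $F(a,b)-F(a,x)=D_b(a,x)-D_x(a,b)$, and
\[
\sum_{a,b}\ \sum_{x\in N(a,b)}\bigl(F(a,b)-F(a,x)\bigr)^2\leq4n\sigma^2.
\]
For $b,c\neq a$ there are at least $2\epsilon n$ points $x\in N(a,b)\cap N(a,c)$, and each satisfies
\[
\bigl(F(a,b)-F(a,c)\bigr)^2\leq2\bigl(F(a,b)-F(a,x)\bigr)^2+2\bigl(F(a,c)-F(a,x)\bigr)^2.
\]
Summing over all such $a,b,c,x$ gives
\begin{equation}\label{e:var}
2\epsilon n\sum_a\sum_{b,c\neq a}\bigl(F(a,b)-F(a,c)\bigr)^2\leq16n^2\sigma^2.
\end{equation}
By transitivity $E_x(a,a)=m/(n-1)$ for $a\neq x$, while $E_a(a,a)=0$. So $F(a,a)=m/n$. The rows of $F$ sum to zero, so the off-diagonal entries of each row have mean $\mu:=-m/(n(n-1))$. The double sum in \eqref{e:var} is therefore $2(n-1)\sum_{a\neq b}(F(a,b)-\mu)^2$, and we deduce that
\[
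\|F\|^2=\frac{m^2}{n-1}+\sum_{a\neq b}\bigl(F(a,b)-\mu\bigr)^2\leq\frac m2+\frac{8\sigma^2}{\epsilon}.
\]
Since $\|F\|^2=m-\sigma^2$, this gives $m\leq18\sigma^2/\epsilon\leq72\epsilon^{-3}$.
\end{proof}

\begin{Lem}\label{l:small}
If $W^0$ has a $G$-invariant subspace $W$ with $1\leq\dim W\leq72\epsilon^{-3}$, then $n$ is bounded in terms of $\epsilon$.
\end{Lem}

\begin{proof}
Project the basis vectors of $\mathbb{R}^\Omega$ indexed by $\Omega\setminus\{\infty\}$ onto $W$. The images have sum zero and, by transitivity, the same non-zero length. Rescale them to unit vectors $v(a)$, and define the $G$-invariant relation
\[
\R:=\{(a,b)\mid v(a)\cdot v(b)\geq1-\epsilon\}.
\]
Each point is related to the same number $k$ of points. From $\sum_bv(a)\cdot v(b)=0$ we get $k(1-\epsilon)\leq n-1-k$, so
\begin{equation}\label{e:valency}
k\leq\frac{n}{2-\epsilon}\leq\Bigl(\frac12+\frac\epsilon2\Bigr)n.
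\end{equation}
The unit sphere of $W$ can be covered by $\ell$ sets of diameter at most $\sqrt{2\epsilon}$, where $\ell$ depends only on $\epsilon$. So for each $y$ we may partition $\Omega\setminus\{y\}$ into at most $\ell$ classes such that any two points in a class are related by $\R_y$.

Let $s:=\lceil3\epsilon^{-3}\rceil$, and choose $y_1,\dots,y_s\in\Omega$ independently and uniformly at random. Call a pair $(a,x)$ of distinct points \emph{bad} if $y_i\in N(a,x)$ for at most $s/2$ values of $i$. By \eqref{e:hyp} and Chebyshev's inequality, a given pair is bad with probability at most $1/(4\epsilon^2s)\leq\epsilon/10$. Fix $y_1,\dots,y_s$ for which at most $\epsilon n^2/10$ pairs are bad. Then at least $n/2$ points $a$ occur in at most $\epsilon n/5$ bad pairs $(a,x)$.

Suppose that $n/2>\ell^s+s$. Then two of these points, say $a$ and $b$, differ from every $y_i$ and satisfy $(a,b)\in\R_{y_i}$ for all $i$. Let $x\in N(a,b)$ be such that neither $(a,x)$ nor $(b,x)$ is bad. Some $y_i$ lies in $N(a,x)\cap N(b,x)$. The move $[y_i,x]$ fixes $a$ and $b$, so $(a,b)\in\R_x$. Applying $[x,b]$, which fixes $a$, we find that $(a,x)\in\R_b$. There are at least $f-2\epsilon n/5\geq(1/2+3\epsilon/5)n$ choices for $x$, contrary to \eqref{e:valency}. Hence $n\leq2(\ell^s+s)$.
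\end{proof}

\begin{proof}[Proof of Theorem \ref{t:two}]
Suppose that $G$ has more than one orbit on $2$-subsets. An orbit is then the edge set of a regular graph on $\Omega\setminus\{\infty\}$ that is neither empty nor complete. Its adjacency matrix acts on $W^0$ as a symmetric, non-scalar operator. Some eigenspace is thus a non-zero $G$-invariant subspace of dimension at most $(n-2)/2$, and Lemmas \ref{l:dim} and \ref{l:small} bound $n$.

So, for large $n$, the group $G$ is transitive on $2$-subsets. If $b\in N(\infty,a)$, then $[\infty,a,b,\infty]$ interchanges $a$ and $b$. Hence $G$ is $2$-transitive.
\end{proof}

\section{Proof of Theorem C}\label{s:C}

We keep the assumption \eqref{e:hyp} and suppose that $\De$ is not full. Throughout this section $n$ is sufficiently large in terms of $\epsilon$ and of any other constants named in a lemma. We shall reach a contradiction.

\subsection{Reduction to geometric groups}

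\begin{Lem}\label{l:reduce}
The group $G$ is geometric, with $q\leq2\epsilon^{-2}$.
\end{Lem}

\begin{proof}
Fix $z\neq\infty$. For each of the $f$ points $y\in N(\infty,z)$, the set $M_y:=N(\infty,y)\cap N(y,z)$ has size at least $2\epsilon n$. By the Cauchy--Schwarz inequality, $\sum_{y,w}|M_y\cap M_w|\geq4\epsilon^2nf^2$. The terms with $y=w$ contribute at most $nf$, so there are $y\neq w$ with $|M_y\cap M_w|\geq\epsilon^2n$.

The element $[\infty,y,z,w,\infty]$ of $G$ fixes $M_y\cap M_w$ pointwise. It is not the identity: $[y,z]$ and $[z,w]$ fix $\infty$, so it maps $y$ to $w$. The result follows from Theorems \ref{t:two} and \ref{t:list} and Lemma \ref{l:geom}(c).
\end{proof}

We identify $\Omega\setminus\{\infty\}$ with $X$. For each $x$, the move $[\infty,x]$ then identifies $\Omega\setminus\{x\}$ with $X$. An \emph{$x$-hyperplane} is a subset of $\Omega\setminus\{x\}$ corresponding to the points of $X$ in a hyperplane of $V$. For a set or tuple $A$ of points of $\Omega\setminus\{x\}$, let $\langle A\rangle_x$ be the subset corresponding to the points of $X$ in the linear span of $A$. Then $|\langle A\rangle_x|\leq q^{|A|}$. Since $G$ preserves spans, \eqref{e:transport} gives
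\begin{equation}\label{e:span}
\langle A\rangle_x^{[x,y]}=\langle A\rangle_y\qquad\text{whenever }A\subseteq N(x,y).
\end{equation}

\subsection{Points with similar behaviour}

Our next goal is a large set of points that are all fixed by nearly the same elementary moves. Put $t:=\lceil4/\epsilon\rceil$ and $\eta:=t^{-2}$. Call a triple $(x,y,z)\in\Omega^3$ \emph{spread} if, for every $x$-hyperplane $U$, at least $\eta n$ points of $N(x,y)\cap N(x,z)$ lie outside $U$. Call two subsets of $\Omega$ \emph{close} if their symmetric difference has size at most $\sqrt n$.

\begin{Lem}\label{l:spread}
The number of spread triples $(x,y,z)$ for which $N(x,y)$ and $N(x,z)$ are not close is $O(n^{5/2})$, where the implied constant depends only on $\epsilon$.
\end{Lem}

\begin{proof}
Choose $k\geq3$, depending only on $\epsilon$, with $(1-\eta)^{k-2}\leq\eta/10$. Let $(x,y,z)$ be spread and put $M:=N(x,y)\cap N(x,z)$. We claim that each $a\neq x$ lies in $\langle A\rangle_x$ for at least $\eta^kn^{k-1}/10$ tuples $A\in M^k$.

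Identify $\Omega\setminus\{x\}$ with $X$, and let $\widetilde M$ be the set of non-zero vectors representing points of $M$. Since $|M|\geq\eta n$, Lemma \ref{l:geom}(a) gives $|V|/|\widetilde M|\leq5/\eta$. Choose $u_1,\dots,u_k\in\widetilde M$ and $\alpha_3,\dots,\alpha_k\in\F_q$ independently and uniformly, and put
\[
u:=u_1-u_2+\alpha_3u_3+\dots+\alpha_ku_k.
\]
Fix a non-trivial additive character $\psi$ of $\F_q$. For $\xi\in V^*$ we have
\[
\mathbb{E}\,\psi(\xi(u))=|\mathbb{E}\,\psi(\xi(u_1))|^2\,h_\xi^{k-2},
\]
where $h_\xi$ is the proportion of $M$ that lies in $\ker\xi$. As the triple is spread, $h_\xi\leq1-\eta$ for $\xi\neq0$. Parseval's identity now gives
\[
\sum_{\xi\neq0}|\mathbb{E}\,\psi(\xi(u))|\leq(1-\eta)^{k-2}\,|V|/|\widetilde M|\leq\tfrac12.
\]
By Fourier inversion, $u$ takes each value in $V$ with probability at least $1/(2|V|)$. So $u$ represents $a$ with probability at least $(q-1)/(2|V|)\geq1/(10n)$. The claim follows, because $u$ lies in the span of $u_1,\dots,u_k$.

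Now count the tuples $(x,y,z,A,a)$ with
\[
A\in\bigl(N(x,y)\cap N(x,z)\bigr)^k\quad\text{and}\quad a\in\langle A\rangle_x\cap\bigl(N(x,y)\setminus N(x,z)\bigr).
\]
By \eqref{e:span}, we have $a\in\langle A\rangle_y$ and $a':=a^{[x,z]}\in\langle A\rangle_z$. Given $y,z,A$, there are thus at most $q^{2k}$ choices for $(a,a')$. Since $a'\neq a$, each choice determines $x$ by Lemma \ref{l:unique}. So there are at most $q^{2k}n^{k+2}$ tuples. Comparing this with the claim,
\[
\sum_{(x,y,z)\text{ spread}}|N(x,y)\setminus N(x,z)|\leq10\,q^{2k}\eta^{-k}n^3.
\]
The same bound holds with $y$ and $z$ interchanged. As $q$ is bounded by Lemma \ref{l:reduce}, the result follows.
\end{proof}

\begin{Lem}\label{l:ramsey}
There is an integer $r$, depending only on $\epsilon$, such that for any $x\in\Omega$ and $y_1,\dots,y_r\in\Omega\setminus\{x\}$, some triple $(x,y_i,y_j)$ with $i\neq j$ is spread.
\end{Lem}

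\begin{proof}
Identify $\Omega\setminus\{x\}$ with $X$ and put $N_i:=N(x,y_i)$. For a subspace $U$ of $V$, regarded as a set of projective points, put
\[
Y_i(U):=2|N_i\setminus U|-|X\setminus U|.
\]
Call a hyperplane $U$ \emph{special for $i$} if $Y_i(U)\leq\epsilon n/2$. For uniformly random $\xi\in V^*$, the events $a\notin\ker\xi$, for $a\in X$, are pairwise independent and have probability $1-1/q$. So $Y_i(\ker\xi)$ has mean $(1-1/q)(2f-n+1)\geq\epsilon n$ and variance at most $n/4$. By Chebyshev's inequality it is at most $\epsilon n/2$ with probability at most $1/(\epsilon^2n)$. By Lemma \ref{l:geom}(a), at most $L:=5\epsilon^{-2}$ hyperplanes are special for $i$.

Suppose that none of the triples is spread. For $i\neq j$ there is then a hyperplane $U$ with
\begin{equation}\label{e:thin}
|(N_i\cap N_j)\setminus U|<\eta n.
\end{equation}
This implies $Y_i(U)+Y_j(U)<2\eta n\leq\epsilon n$, so $U$ is special for $i$ or for $j$. Hence any non-empty set $J$ of indices contains an $i$ such that, for at least $(|J|-1)/2$ other $j\in J$, the inequality \eqref{e:thin} holds with $U$ special for $i$. A single hyperplane serves for at least $(|J|-1)/(2L)$ of these $j$. Replace $J$ by the set of those $j$, and repeat.

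If $r$ is large enough in terms of $L$ and $t$, this produces indices $i_1,\dots,i_t$ and hyperplanes $U_1,\dots,U_t$ such that the sets $N_{i_j}\setminus U_j$ meet pairwise in fewer than $\eta n$ points. Each of these sets has at least $\epsilon n/2$ points, by \eqref{e:hyp} and Lemma \ref{l:geom}(b). Their union therefore has at least $t\epsilon n/2-\binom t2\eta n>n$ points, which is absurd.
\end{proof}

For $a\in\Omega$, put $\Gamma_a:=\{(x,y)\in\Omega^2\mid a\in N(x,y)\}$.

\begin{Lem}\label{l:twins}
For each $\delta>0$ there is $\kappa>0$, depending only on $\epsilon$ and $\delta$, and a set $K\subseteq\Omega$ of size at least $\kappa n$, such that $|\Gamma_a\sd\Gamma_b|\leq\delta n^2$ for all $a,b\in K$.
\end{Lem}

\begin{proof}
All random points in this proof are uniform and independent. Fix $s$ and choose $x,y_0,\dots,y_s$ at random. By Lemma \ref{l:spread}, the following holds with probability $1-o(1)$: no $y_i$ equals $x$, and $N(x,y_i)$ is close to $N(x,y_j)$ whenever $(x,y_i,y_j)$ is spread. In that event, by Lemma \ref{l:ramsey}, there are fewer than $r$ indices $i$ for which $N(x,y_i)$ is close to no $N(x,y_j)$ with $j\neq i$. By symmetry, for large $n$,
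\begin{equation}\label{e:sample}
\Pr\bigl(N(x,y_0)\text{ is close to none of }N(x,y_1),\dots,N(x,y_s)\bigr)\leq r/s.
\end{equation}

Now take $s:=\lceil10r/\delta\rceil$ and choose $x,y,u_1,\dots,u_s,w_1,\dots,w_{s^2}$ at random. By \eqref{e:sample}, except with probability at most $r/s$, the set $N(x,y)$ is close to some $N(x,u_i)$. By \eqref{e:sample} with $s^2$ in place of $s$, except with probability at most $s\cdot r/s^2$, every $N(x,u_i)=N(u_i,x)$ is close to some $N(u_i,w_j)$. So we can fix the $u_i$ and $w_j$ in such a way that, for all but $\delta n^2/5$ pairs $(x,y)$, the set $N(x,y)$ differs from one of the $s^3$ sets $N(u_i,w_j)$ in at most $2\sqrt n$ points.

For every pair $(x,y)$, let $N^*(x,y)$ be one of these $s^3$ sets that differs least from $N(x,y)$. Put $\Gamma_a^*:=\{(x,y)\mid a\in N^*(x,y)\}$. Then
\[
\sum_a|\Gamma_a\sd\Gamma_a^*|=\sum_{x,y}|N(x,y)\sd N^*(x,y)|\leq\frac{\delta n^3}5+2n^{5/2}\leq\frac{\delta n^3}4.
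\]
So at least $n/2$ points $a$ satisfy $|\Gamma_a\sd\Gamma_a^*|\leq\delta n^2/2$. But $\Gamma_a^*$ depends only on which of the sets $N(u_i,w_j)$ contain $a$. Hence at least $2^{-s^3-1}n$ of these points have the same $\Gamma_a^*$, and they form the required set $K$.
\end{proof}

\subsection{The final contradiction}

We need a version of Szemer\'edi's cube lemma \cite{Sz}.

\begin{Lem}\label{l:cube}
Fix $\kappa>0$ and $j\geq1$. For any $z\in\Omega$, every subset of $\Omega\setminus\{z\}$ of size at least $\kappa n$ contains a set $B$ of size $2^j$ such that $B\subseteq\langle A\rangle_z$ whenever $A\subseteq B$ and $|A|>|B|/2$.
\end{Lem}

\begin{proof}
Choose one representing vector for each point of the subset. This gives $T_0\subseteq V$ with $|T_0|\geq\kappa|V|/(5q)$. Suppose that $T_{i-1}$ and $v_1,\dots,v_{i-1}$ have been defined and that $|T_{i-1}|\geq2q^{i-1}$. Since $\sum_v|T_{i-1}\cap(T_{i-1}-v)|=|T_{i-1}|^2$, there is a vector $v_i$ outside the span of $v_1,\dots,v_{i-1}$ such that $T_i:=T_{i-1}\cap(T_{i-1}-v_i)$ has size at least $|T_{i-1}|^2/(2|V|)$. The densities of the $T_i$ in $V$ are bounded below independently of $n$, so for large $n$ we can continue until $i=j$.

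Take $v_0\in T_j$. The $2^j$ vectors $v_0+\sum_{i\in I}v_i$, for $I\subseteq\{1,\dots,j\}$, are distinct elements of $T_0$. Let $B$ be the set of points that they represent. A linear functional that is non-zero on some $v_i$ with $i\geq1$ vanishes on at most half of these vectors, and any other functional is constant on them. So a functional that vanishes on more than half of $B$ vanishes on all of $B$, as required.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $c>4$ and put $\epsilon:=1/4-1/c$. If $n\geq c\lambda$ and $n$ is large, then \eqref{e:hyp} holds. Suppose that $\De$ is not full, so that the lemmas above apply. Fix a power of two $\beta\geq2/\epsilon$, put $\delta:=\epsilon^2/(5\beta)$, and let $K$ be given by Lemma \ref{l:twins}.

Fix $a_0\in K$. We have
\[
\sum_{z\in\Omega}\sum_{a\in K}|N(z,a)\sd N(z,a_0)|=\sum_{a\in K}|\Gamma_a\sd\Gamma_{a_0}|\leq\delta n^2|K|.
\]
So for some $z\neq a_0$ the inner sum on the left is at most $2\delta n|K|$. At least half of the points $a\in K$ then satisfy
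\begin{equation}\label{e:z}
|N(z,a)\sd N(z,a_0)|\leq4\delta n.
\end{equation}
The point $z$ is not among them, since $f>4\delta n$. Choose from these points a set $B$ of size $\beta$ as in Lemma \ref{l:cube}.

Call $x$ \emph{reachable} if $B\subseteq N(z,y)\cap N(y,x)$ for some $y$. In that case \eqref{e:span}, applied twice, shows that
\begin{equation}\label{e:reach}
B\subseteq\langle A\rangle_x\qquad\text{whenever }A\subseteq B\text{ and }|A|>\beta/2.
\end{equation}
Consider the pairs $(y,x)$ with $a_0\in N(z,y)\cap N(y,x)$. Each $x\neq a_0$ occurs in at least $2\epsilon n$ of them. For a given $a\in B$, at most $4\delta n^2$ of them have $a\notin N(z,y)$, by \eqref{e:z}. At most $\delta n^2$ have $a\notin N(y,x)$, by the choice of $K$. So the number of points that are not reachable is at most
\[
1+\frac{5\beta\delta n^2}{2\epsilon n}=1+\frac{\epsilon n}2.
\]

Finally fix $a\in B$, and put $A_x:=B\cap N(a,x)$ for $x\in\Omega$. Then
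\[
\sum_x|A_x|=(\beta-1)f\geq\Bigl(\frac12+\frac\epsilon2\Bigr)\beta n,
\]
so $|A_x|>\beta/2$ for at least $\epsilon n$ points $x$. At least $\epsilon n/2-1$ of these are reachable, and for each of them $a\in\langle A_x\rangle_x$ by \eqref{e:reach}. The move $[x,a]$ fixes $A_x$ pointwise and sends $a$ to $x$. So, by \eqref{e:span},
\[
x\in\langle A_x\rangle_a\subseteq\langle B\setminus\{a\}\rangle_a.
\]
The last set does not depend on $x$ and has at most $q^\beta$ elements. Thus $\epsilon n/2-1\leq(2\epsilon^{-2})^\beta$, which is false for large $n$.

Hence $n$ is bounded in terms of $c$ for the designs with $n\geq c\lambda$ that are not full, and there are only finitely many of them. In particular $\limsup g(\lambda)/\lambda\leq4$. The designs of \cite{GGS} with $n=4\lambda+4$ and hole stabilizer $\mathrm{Sp}_{2m}(2)$ give the reverse inequality.
\end{proof}

\section{Open questions}\label{s:open}

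\subsection{The error term}

For each $m\geq3$ there is a design in \cite{GGS} with hole stabilizer $\mathrm{O}^-_{2m}(2)$ and
\[
n=2^{m-1}(2^m-1)=4\lambda+4+2^{m-1}.
\]
These groups are not $2$-transitive, so the constant $1/2$ in \eqref{e:hyp} is optimal for Theorem \ref{t:two} as well. They also show that $g(\lambda)>4\lambda+\sqrt{2\lambda}$ infinitely often.

\begin{Qu}
Is $g(\lambda)\leq4\lambda+O(\sqrt\lambda)$?
\end{Qu}

\subsection{The exceptions}

Table 1 of \cite{GGNS} contains designs that are not full with $(n,\lambda)=(10,2)$, $(16,3)$ and $(28,5)$. All three satisfy $n=6\lambda-2$. By Theorem C, only finitely many designs with $n>6\lambda-2$ fail to be full.

\begin{Qu}
Is $\mathbb{P}_3$ the only one?
\end{Qu}

\end{document}
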